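\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\om{\omega}
\def\vp{\varphi}

\begin{document}

\title[Positively curved hypersurfaces in the sphere]
{Nonexistence of a curvature flow which rounds all positively curved hypersurfaces in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\mathbb S^{n+1}$, $n\ge2$, be the unit sphere in $\mathbb R^{n+2}$. For an immersed hypersurface with unit normal $\nu$ we write $\kappa=(\kappa_1,\dots,\kappa_n)$ for the principal curvatures, which are positive for the outer normal of a small geodesic sphere. By the Gauss equation, the sectional curvature is positive exactly when $\kappa$ lies in
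$$
\mathcal P=\{\kappa\in\mathbb R^n:\ 1+\kappa_i\kappa_j>0\ \text{ for } i\ne j\}.
$$
We call a symmetric, locally Lipschitz function $F$ on $\mathcal P$ a \emph{speed} if $F(\kappa)\le F(\kappa')$ whenever $\kappa_i\le\kappa_i'$ for all $i$, and $F(0,\dots,0,\cdot)$ is not constant. The last condition holds for every strictly parabolic flow. No sign, oddness, homogeneity or concavity is assumed. We consider the flow
\begin{equation}\label{flow}
\langle\partial_tX,\nu\rangle=\lambda(t)-F(\kappa).
\end{equation}
The forcing term $\lambda$ is any continuous function of time. It may depend on the solution, as it does for volume preserving flows. A \emph{positively curved solution} on $[0,T)$ is a family of immersions $X(\cdot,t):\mathbb S^n\to\mathbb S^{n+1}$, with $X$, $DX$, $D^2X$, $\partial_tX$ continuous, which satisfies $\kappa\in\mathcal P$ and \eqref{flow} for some such $\lambda$. We put $M_t=X(\mathbb S^n,t)$.

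The problem is whether $F$ and $\lambda$ can be chosen so that every closed positively curved hypersurface is deformed, through positively curved hypersurfaces, to a point or to a geodesic sphere. We show that this is impossible in every dimension.

\begin{theorem}\label{t1}
Let $n\ge2$, let $F$ be a speed and let $\delta>0$. There is a smooth embedded $O(n)$-invariant sphere $M_0\subset\mathbb S^{n+1}$ of positive sectional curvature with the following property. Whatever the forcing term, every positively curved solution of \eqref{flow} starting from $M_0$ has $T\le\delta$, and each $M_t$, $t<T$, contains a round $(n-1)$-sphere of Euclidean radius at least $1/2$.
\end{theorem}

For the speeds which are the natural candidates, $M_0$ can be taken almost convex.

\begin{theorem}\label{t2}
Suppose in addition that $F(\kappa_1,\dots,\kappa_1,\kappa_n)$ is bounded above for $\kappa_1\le0$ and bounded below for $\kappa_1\ge0$. Then $M_0$ in Theorem \ref{t1} can be chosen with sectional curvature greater than $1-\delta$.
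\end{theorem}

Closed hypersurfaces with sectional curvature at least $1$ are convex, by do Carmo and Warner \cite{dCW}. Strictly convex ones contract to round points under a large class of flows, see Gerhardt \cite{Ge}. Without convexity, Huisken \cite{Hu} proved that the mean curvature flow converges to a round point or a great sphere if $n\ge3$ and $|A|^2<H^2/(n-1)+2$, a condition which implies $\kappa\in\mathcal P$. For other quadratic conditions we refer to Lei and Xu \cite{LX} and to Langford and Nguyen \cite{LN}. In hyperbolic space, where positive sectional curvature implies convexity, convergence results hold under that condition alone, see Luo, Wei and Zhou \cite{LWZ}.

The problem above comes from Andrews \cite{An}. For $n=2$ he computed that a smooth speed which preserves positive curvature must be an affine function of $\arctan\kappa_1+\arctan\kappa_2$ on $\partial\mathcal P$. He also noted that flat tori become singular under such a flow. He then proposed the speed
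\begin{equation}\label{An}
F=\begin{cases}\arctan\kappa_1+\arctan\kappa_2,&\kappa_1\kappa_2\le1,\\[2pt]
\frac\pi4(1+\kappa_1\kappa_2),&\kappa_1\kappa_2>1,\end{cases}
\end{equation}
where the second sign is to be reversed if both curvatures are negative. Theorems 1 and 2 of \cite{An} state, with a sketch of proof, that this speed and certain smooth variants solve the problem in $\mathbb S^3$. A volume preserving version and an extension to higher dimensions are announced there. Our theorems show that those two statements do not hold, and that no flow of the form \eqref{flow} can replace them.

We leave two questions open. One is whether the space of positively curved hypersurfaces retracts onto the round spheres by other means, see Remark \ref{r2}. The other is what happens for flows which are allowed to leave $\mathcal P$.

The proof describes a positively curved hypersurface of revolution by a single generating function, analogous to the support function of a convex curve, and uses only the comparison principle. The main step concerns a sharp convex ridge next to a slightly saddle shaped flank. Under the hypothesis of Theorem \ref{t2} the flank moves almost by parallel displacement, while the ridge moves at least as fast, and this is incompatible with smoothness. A forcing term can protect one ridge, but not two ridges facing opposite ways. For the remaining speeds we add a nearly flat strip, on which we prove a nonsmooth form of the necessary condition found in \cite{An}.

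\section{Formulae for hypersurfaces of revolution}

Write $\mathbb R^{n+2}=\mathbb R^n\times\mathbb R^2$. A curve $\gamma=(y,z)$ in the hemisphere $\{y\ge0\}$ of $\mathbb S^2\subset\mathbb R\times\mathbb R^2$ generates the hypersurface $\{(y\theta,z):\theta\in\mathbb S^{n-1}\}$. For $|h|\le1$, $|\a|<\pi/2$ and $\psi\in\mathbb R$, let $b=\sqrt{1-h^2}$, $E=(\cos\psi,\sin\psi)$ and
$$
V=(h,bE),\qquad P=(b,-hE),\qquad Q=(0,E'),
$$
\begin{equation}\label{frame}
\gamma=\cos\a\,P+\sin\a\,Q,\qquad N=\sin\a\,P-\cos\a\,Q .
\end{equation}
Both $(V,P,Q)$ and $(\gamma,V,N)$ are orthonormal frames. We have $\langle P,dQ\rangle=h\,d\psi$, $\langle V,dP\rangle=-dh/b$ and $\langle V,dQ\rangle=-b\,d\psi$. Hence, with $S=\a-h\psi$,
\begin{equation}\label{contact}
\langle N,d\gamma\rangle=-d\a+h\,d\psi=-dS-\psi\,dh .
\end{equation}

Given a function $S\in C^1[-1,1]\cap C^2(-1,1)$, we therefore set
\begin{equation}\label{ab}
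\psi=-S',\qquad \a=S-hS',\qquad \b=\a+\arctan(b^2S'').
\end{equation}
Note that $\a$ is the intercept of the tangent line to the graph of $S$. We call $S$ \emph{admissible} if $|\a|<\pi/2$ and $|\b|<\pi/2$. The second inequality is equivalent to $b^2S''\tan\a<1$. Along the curve $\gamma(h)$ given by \eqref{frame} and \eqref{ab} we have $\langle N,\gamma'\rangle=0$ and
\begin{equation}\label{der}
\gamma'=-\frac{\cos\b}{b\cos(\b-\a)}\,V,\qquad N'=-\frac{\sin\b}{b\cos(\b-\a)}\,V .
\end{equation}
The first components of $\gamma$ and $N$ are $y=b\cos\a$ and $b\sin\a$. So the generated hypersurface has principal curvatures $(\tan\a,\dots,\tan\a,\tan\b)$, and
\begin{equation}\label{sec}
1+\tan\a\tan\b=\frac1{\cos^2\a\,(1-b^2S''\tan\a)}>0 .
\end{equation}
By \eqref{der},
\begin{equation}\label{mono}
b\cos\a\ \text{ is decreasing in $h$ on }[0,1].
\end{equation}
We put $\Phi(\a,\b)=F(\tan\a,\dots,\tan\a,\tan\b)$. This function is defined for $|\a|,|\b|,|\b-\a|<\pi/2$.

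\begin{lemma}\label{L1}
Let $S_0$ be smooth, admissible and affine near $h=\pm1$.

{\rm(i)} $S_0$ generates a smooth immersed sphere $M_0$ of positive sectional curvature. It is embedded if $\operatorname{osc}S_0'+2\max|\a|<\pi$.

{\rm(ii)} Every positively curved solution starting from $M_0$ is generated by admissible functions $S(\cdot,t)$ with $S(\cdot,0)=S_0$. The functions $S,S',S_t$ are continuous on $[-1,1]\times[0,T)$, and
$$
S_t=\Phi(\a,\b)-\lambda(t),
$$
where $\b=\a$ at $h=\pm1$.
\end{lemma}

\begin{proof}
(i) An affine function generates a geodesic sphere, so $M_0$ is smooth at its poles. The curvature is positive by \eqref{sec}.

The $\mathbb R^2$-component of $N$ is normal to the regular plane curve $z/y$, and it makes an angle at most $|\a|$ with $-E'$. Under the stated condition these normals lie in an open half plane, so $z/y$ is a graph over a line. The poles are $-E(\psi-\a)$ at $h=1$ and $E(\psi+\a)$ at $h=-1$. The same condition shows that they are distinct.

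(ii) Suppose $M_{t_0}$ is $O(n)$-invariant. For a short time, uniform for $t_0$ in compact subsets of $[0,T)$, the solution is a normal graph over a smooth invariant immersion $C^2$-close to $M_{t_0}$. The graph function $f$ solves an equation $f_t=\mathcal G(t,\cdot,f,Df,D^2f)$, with $\mathcal G$ nondecreasing in $D^2f$ and Lipschitz in $f$. Every rotation $\hat f$ of $f$ solves the same equation with the same initial values. The maximum principle for $e^{-Ct}(f-\hat f)$ gives $f=\hat f$. So every $M_t$ is invariant.

Let $\gamma=(y,z)$ be the profile of $M_t$, with unit tangent $V$ and normal $N$, and let a dot denote differentiation by arclength. Since $\ddot\gamma=-\gamma-\kappa_nN$, we have $\ddot y=-(1+\kappa_1\kappa_n)y<0$ between the poles. Thus $h=\dot y$ decreases from $1$ to $-1$ and is a $C^1$ coordinate on the open profile.

The frame $(\gamma,V,N)$ has the form \eqref{frame}, with $\a=\arctan\kappa_1$. The functions $\a$ and $\psi$ are continuous up to the poles, because $Q=\sin\a\,\gamma-\cos\a\,N$. By \eqref{contact}, $S=\a-h\psi$ satisfies $S'=-\psi$. So $S$ is $C^2$ in $(-1,1)$, and \eqref{der} gives $\b=\arctan\kappa_n$.

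It remains to compute $S_t$. Fix $|h|<1$, and write the profiles at times $t$ and $t+\Delta t$ as graphs over a fixed curve. Their difference is $O(\Delta t)$ in $C^0$ and $o(1)$ in $C^2$, hence $o(|\Delta t|^{1/2})$ in $C^1$. As $\dot h\ne0$, the two points with the given value of $h$ differ by $o(|\Delta t|^{1/2})$, and so do their values of $\a$ and $\psi$. Therefore $\langle N,\Delta\gamma\rangle$ equals $(\lambda-F)\Delta t+o(\Delta t)$ by \eqref{flow}, and equals $-\Delta S+o(\Delta t)$ by \eqref{contact}. The poles are umbilic points located at $-E(-S(1,t))$ and $E(S(-1,t))$, so there the equation is immediate.
\end{proof}

From now on we work with $\La(t)=\int_0^t\lambda$ and $u=S+\La$. Then
\begin{equation}\label{eq}
u_t=\Phi(\a,\b),\qquad \a=u-hu'-\La,\qquad \b=\a+\arctan(b^2u'').
\end{equation}
Adding a multiple of $h$ to $u$ does not change \eqref{eq}. Reversing the normal replaces $(u,\La,\Phi)$ by $(-u,-\La,\tilde\Phi)$, where $\tilde\Phi(\a,\b)=-\Phi(-\a,-\b)$.

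\section{Barrier estimates}

For $-\pi/2<\sigma<0$ let
$$
\vp(\sigma)=\sup\{\Phi(\a,\b):\a\le\sigma\}.
$$
If $\a\le\sigma$, then $\b<\sigma+\pi/2$. So $\vp$ is finite, and by monotonicity
\begin{equation}\label{phi}
\Phi\le\vp(\sigma)\ \text{ if }\a\le\sigma,\qquad
\Phi\ge\vp(\sigma)\ \text{ if }\a\ge\sigma\text{ and }\b\ge\sigma+\tfrac\pi2 .
\end{equation}
Define $\tilde\vp$ from $\tilde\Phi$ in the same way, and let $c,\tilde c\in(-\infty,\infty]$ be the limits of $\vp,\tilde\vp$ as $\sigma\uparrow0$. By continuity, $c=\sup_{\a\le0}\Phi$ and $\tilde c=-\inf_{\a\ge0}\Phi$. Since $\Phi(0,\cdot)$ is not constant,
$$
c+\tilde c>0 .
$$
The hypothesis of Theorem \ref{t2} says that $c$ and $\tilde c$ are finite. Put
$$
C_0=1+|\Phi(\tfrac54,\tfrac54)|+|\Phi(-\tfrac54,-\tfrac54)| .
$$

\begin{lemma}\label{L2}
Let $u$ solve \eqref{eq} on $[0,t']$ and let $\ell$ be an affine function.

{\rm(i)} If $\ell\le u(\cdot,0)$ on $[-1,1]$, $\ell(0)-\La\ge-1$ and $C_0t'\le1/8$, then $u\ge\ell-C_0t$.

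{\rm(ii)} Let $J=[h_0-r,h_0+r]\subset[-\frac23,\frac23]$, $\mu>0$ and $v=\vp(\sigma)$. Suppose that $u(h,0)\ge\ell(h)+\mu(h-h_0)^2$ on $J$, and that $u(h,t)\ge u(h,0)-C't$ on $\partial J$ for some $C'>0$. Suppose also that
$$
(C'+|v|)t'\le\tfrac12\mu r^2,\qquad
\ell(0)-\La-\mu r(|h_0|+r)-\frac2\mu>\sigma\quad\text{on }[0,t'].
$$
Then $u\ge\ell+vt$ on $J\times[0,t']$.
\end{lemma}

\begin{proof}
Let $\vartheta>0$ be small.

(i) Suppose $u$ touches $\ell-C_0t-\vartheta$ for a first time, so that $u_t\le-C_0$ there. At an interior point, $\b\ge\a=\ell(0)-C_0t-\vartheta-\La\ge-5/4$. At $h=\pm1$ we have $h(u'-\ell')\le0$ and $\b=\a$, so again $\a,\b\ge-5/4$. Hence $u_t>-C_0$, a contradiction.

(ii) The function $\ell+\frac\mu2(h-h_0)^2+vt-\vartheta(1+t)$ lies strictly below $u$ at $t=0$ and on $\partial J$. At a first contact we have $u_t\le v-\vartheta$ and
$$
\a=\ell(0)+vt-\La-\tfrac\mu2(h^2-h_0^2)-\vartheta(1+t)\ge\sigma+\frac2\mu .
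$$
Also $\b-\a\ge\arctan(\mu/2)\ge\pi/2-2/\mu$. So $u_t\ge v$ by \eqref{phi}, a contradiction.

In both cases we let $\vartheta\to0$.
\end{proof}

We now construct the two ridges. Fix
$$
L=10^4,\qquad 0<\om\le10^{-6}\ \text{ with }\ 2\om^2\le\delta,\qquad \zeta=\om^2/8 .
$$
Below, $C$ denotes constants which depend only on $\om$. Define
$$
a_*(x)=\begin{cases}\sqrt{1-x^2},&1-2\zeta\le x\le1,\\
-\min\{\om\sqrt{x^2-1},\sqrt{L^2-x^2}\},&1\le x\le L,\\
\om\sqrt{x^2-L^2},&L\le x\le2L,\end{cases}
$$
and extend it by constants to $\mathbb R$. Put $R_*(x)=-\int_1^xa_*(\xi)\xi^{-2}d\xi$.

The minimum of $a_*$ is attained at a point $x_c$ with $L-1<x_c<(1-2\zeta)L$. On $W=[1-\zeta,1+\zeta]$ we have
$$
a_*(Lx)=-La_*(x),\qquad R_*(x)\ge|x-1|^{3/2}/C .
$$
Moreover $R_*(x_c)=\om\big(\operatorname{arccosh}x_c-\sqrt{1-x_c^{-2}}\big)>8\om$.

Let $p(a)=2a$ for $a\ge0$ and $p(a)=2|a|/\om^2$ for $a\le0$. As a function of $q=x^2$, $a_*$ satisfies $da/dq=-1/p(a)$ for $1-2\zeta<x<x_c$, and $da/dq=1/p(-a)$ for $x_c<x<2L$. To smooth it, replace $p$ by a smooth function $p_\eta$ with $p<p_\eta\le p+\eta$. Multiply the right hand sides by cutoff functions which vanish near $x=1-2\zeta,\,x_c,\,2L$, and which equal $1$ outside the $\eta$-neighborhoods of these points. Keep the value of $a_*$ on the far left. The equations are separable, and the resulting smooth functions $a$ converge uniformly to $a_*$ as $\eta\to0$.

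Let $s(x)=-x\int_1^xa(\xi)\xi^{-2}d\xi$ for $x>0$, continued affinely to $x\le0$. Then
$$
s-xs'=a,\qquad s''=-2\,da/dq .
$$
Given $\tau>0$, the following properties hold for small $\eta$.

\begin{enumerate}
\item[(a)] We have $-\om^2\le as''<1$, $|a|\le2\om L$ and $\int|s''|\le1/10$. The function $s$ is convex for $x\le x_c$, concave for $x\ge x_c$, and affine outside $[\frac12,3L]$.

\item[(b)] On $W$ we have $s''\ge\frac12$ and $s-xs'\ge-1$, and $s/x$ is within $\tau^3$ of $R_*$ up to an additive constant. The same holds for $-s(Lx)/L$.

\item[(c)] The tangent line to $s$ at any $x_0\in W$ lies below $s$ on $\mathbb R$.

\item[(d)] Let $x_a=1-\zeta/2$ and $\ell_0(x)=\om(2x-1)$. Then $\ell_0(x_a)\ge s(x_a)+\om/2$. The first zero $x_2>x_a$ of $\ell_0-s$ lies in $(2,x_c)$, and $a\le-\om$ on $[x_2,x_c]$.
\end{enumerate}

Properties (a) and (b) are read off from the equation for $a$, using $p(a_*)\le2$ on $W$. Property (c) follows from convexity for $x\le x_c$. For $x>x_c$, the difference between $s$ and the tangent line is $x\int_{x_0}^x(a(x_0)-a(\xi))\xi^{-2}d\xi$. For $a_*$ this integral is at least $R_*(x_c)-3\om-\sqrt3\,\om>3\om$. Property (d) follows from $R_*<\om/2$ on $[x_a,2]$, $R_*(x_c)>8\om$ and $a_*(2)=-\sqrt3\,\om$.

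The next lemma says that a ridge of size $\ep$ can be pushed inward only by a very small fraction of $\ep$.

\begin{lemma}\label{L3}
Let $\ep\le\tau$, with $\tau$ small depending on $\om$. Put
$$
v=\vp(-12\ep),\qquad w=\vp(-\tau\ep),\qquad D(t)=\frac{vt-\La(t)}\ep .
$$
Let $u$ solve \eqref{eq} on $[0,t']$. Suppose $u(\ep x,0)=\ep s(x)$ on $W$, where $s$ is any function with the properties in {\rm(b)}. Suppose that $u(h,t)\ge u(h,0)-C't$ on $\ep W$, and that
$$
(C'+|v|)t'\le\frac{\zeta^2\ep}{32},\qquad (w-v)t'\le\tau^3\ep,\qquad -L\tau\le D\le\tau .
$$
Then on $[0,t']$
$$
D\le C\tau^2,\qquad u(\ep x_a,t)\le u(\ep x_a,0)+vt+C\tau\ep ,
$$
and at each time there is a point with $0<h\le2\ep$ and $|\a|\le\ep$.
\end{lemma}

\begin{proof}
After adding a multiple of $h$ to $u$ we may assume $|s/x-R_*|\le\tau^3$ on $W$. Let $I=[1-\zeta/2,1+\zeta/2]$ and $U(x,t)=(u(\ep x,t)-vt)/\ep$. Then
\begin{equation}\label{aU}
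\a=\ep(U-xU'+D).
\end{equation}
The hypotheses give $|\La|\le\ep$. Apply Lemma \ref{L2}(ii) to the tangent line of $u(\cdot,0)$ at $h_0\in\ep I$, with $r=\zeta\ep/2$, $\mu=1/(4\ep)$ and $\sigma=-12\ep$. This yields
\begin{equation}\label{low}
U\ge s\quad\text{on }I\times[0,t'].
\end{equation}

Consider
$$
m(t)=\min_{x\in I}\frac{U(x,t)+2\tau}x ,
$$
for which $m(0)\le2\tau+\tau^3$. By \eqref{low}, the quotient exceeds $3\tau$ on $\partial I$ when $\tau$ is small. So the minimum is attained at an interior point $x_1$ as long as $m\le3\tau$. There $U-xU'=-2\tau$, and thus
\begin{equation}\label{a1}
\a_1:=\a(\ep x_1)=\ep(D-2\tau)\le-\tau\ep .
\end{equation}
By \eqref{phi}, $\ep U_t\le w-v$ at $x_1$. Hence the upper right derivative of $m$ is at most $2(w-v)/\ep$. It follows that
\begin{equation}\label{m}
m\le2\tau+3\tau^3\quad\text{on all of }[0,t'].
\end{equation}
Together with \eqref{low}, this gives $R_*(x_1)\le4\tau|x_1-1|+4\tau^3$. Consequently $|x_1-1|\le C\tau^2$. Also $|\a_1|\le C\tau\ep$, which proves the last assertion.

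Now we use that the hypersurface is immersed. For $h=\ep x\le h_1=\ep x_1$ and $x\ge x_a$, \eqref{mono} gives
$$
(1-h^2)\sin^2\a\le h_1^2-h^2+\a_1^2 .
$$
As $\ep\le\tau$, this implies $|\a|\le\ep\sqrt{1-x^2+C\tau^2}$. Therefore
$$
\int_{x_a}^{x_1}\frac{\a}{\ep x^2}\,dx\le R_*(x_a)+C\tau^2 .
$$
By \eqref{aU}, the integrand is the derivative of $-(U+D)/x$. Using \eqref{m} we obtain
$$
\frac{U(x_a,t)+D}{x_a}\le m+\frac{D-2\tau}{x_1}+R_*(x_a)+C\tau^2\le D+R_*(x_a)+C\tau^2 .
$$
Thus
$$
U(x_a,t)\le s(x_a)-\tfrac\zeta2D+C\tau^2 .
$$
Since $D\ge-L\tau$, the bound for $u(\ep x_a,t)$ follows. Since $U(x_a,t)\ge s(x_a)$, we also get $D\le C\tau^2$.
\end{proof}

We apply this to both ridges. Choose $\tau$ small, then $\eta$, and then $\ep\le\tau/L$ small. Besides $v$ and $w$, put
$$
\tilde v=\tilde\vp(-12L\ep),\qquad \tilde w=\tilde\vp(-\tau L\ep),
$$
$$
C_1=C_0+|\vp(-\om\ep/2)|,\qquad K=C_1+|v|+|\tilde v| .
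$$
For small $\ep$ we have $v+\tilde v>0$, because $c+\tilde c>0$.

\begin{proposition}\label{P}
Let $S_0(h)=\ep s(h/\ep)+\Xi(h)$ be admissible and affine near $\pm1$. Here $\Xi$ is smooth and convex, it vanishes for $h\le1/4$, and at each point either $\Xi''\le1$ or $\Xi-h\Xi'\le-L\ep$. Let $t_*>0$ satisfy
\begin{equation}\label{tstar}
Kt_*\le\frac{\zeta^2\ep}{32},\qquad (w-v+\tilde w-\tilde v)\,t_*\le\tau^3\ep .
\end{equation}
Then every positively curved solution starting from $S_0$ satisfies, for $t\le t_*$ and $t<T$,
\begin{equation}\label{two}
vt-\La<\tau\ep,\qquad \tilde vt+\La<L\tau\ep,\qquad |\La|\le\ep .
\end{equation}
Moreover $M_t$ contains a round $(n-1)$-sphere of radius at least $1/2$.
\end{proposition}

\begin{proof}
Let $D=(vt-\La)/\ep$ and $\tilde D=(\tilde vt+\La)/(L\ep)$. Consider an interval $[0,t']$, with $t'\le t_*$ and $t'<T$, on which $D,\tilde D\le\tau$. Since $D+L\tilde D\ge0$, both functions are at least $-L\tau$ there. Hence
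\begin{equation}\label{small}
C_1t+|\La|\le\frac{\zeta^2\ep}{32}+L\tau\ep<\frac{\om\ep}2 .
\end{equation}

By (c), $\Xi\ge0$ and Lemma \ref{L2}(i), we have $u\ge S_0-C_0t$ on $\ep W$. So Lemma \ref{L3} applies to the first ridge. It gives $D\le C\tau^2$ and a point with $y=b\cos\a\ge1/2$. By (d), it also gives
\begin{equation}\label{left}
u(\ep x_a,t)<\ep\ell_0(x_a).
\end{equation}

To treat the second ridge we need an upper bound for $u$. Let $B(h)=\ep\ell_0(h/\ep)$ on $[\ep x_a,\ep x_2]$ and $B=S_0$ on $[\ep x_2,1]$. We claim that
$$
u\le B+C_1t\quad\text{on }[\ep x_a,1].
$$
Otherwise, for small $\vartheta>0$, $u$ touches $B+C_1t+\vartheta$ for a first time. At that point $u_t\ge C_1$, and $h>\ep x_a$ by \eqref{left}. There are two possibilities.

Suppose first that $h\le\ep x_c$, or that $h>\ep x_c$ and $\Xi''(h)>1$. Then the tangent line of $B$ has intercept at most $-\om\ep$, by (d), (a) and the hypothesis on $\Xi$. At the corner $h=\ep x_2$ we use the left tangent, noting that $u'\ge\ell_0'$ there. By \eqref{small}, $\a\le-\om\ep/2$. Hence $u_t\le\vp(-\om\ep/2)<C_1$.

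In the remaining case $B''\le1$, and the intercept is at most $2\om L\ep$. Then $\a\le1/8$ and $\b\le\a+\pi/4\le5/4$. This also holds at $h=1$, where $u'\ge B'$ and $\b=\a$. Hence $u_t<C_0\le C_1$.

Both cases are impossible, and the claim follows. In particular $-u\ge-S_0-C_1t$ on $L\ep W$. By (b), Lemma \ref{L3} applies to $(-u,-\La,\tilde\Phi)$, with $L\ep$ in place of $\ep$. It gives $\tilde D\le C\tau^2$.

For small $\tau$ we have $C\tau^2<\tau$. So neither $D$ nor $\tilde D$, which vanish at $t=0$, can reach $\tau$. Together with \eqref{small}, this proves the proposition.
\end{proof}

\section{Proof of the theorems}

For the function $\ep s(h/\ep)$ we have $\a=\ep a$ and
$$
b^2S''\tan\a=b^2\,as''\,\frac{\tan\ep a}{\ep a}.
$$
By (a), this quantity lies in $[-2\om^2,1)$ once $\ep$ is small. So the function is admissible. By \eqref{sec}, its hypersurface has sectional curvature greater than $1-\delta$. We also take $\ep\le\delta$, so that \eqref{tstar} implies $t_*\le\delta$.

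\medskip
{\it Case 1.} $c$ and $\tilde c$ are finite.

Take $\Xi=0$. Then $M_0$ is embedded, by (a) and Lemma \ref{L1}(i). Let
$$
t_*=\frac{(1+L)\tau\ep}{v+\tilde v}.
$$
As $\ep\to0$ we have $v,w\to c$, $\tilde v,\tilde w\to\tilde c$ and $K\to C_0+2|c|+|\tilde c|$. So the first condition in \eqref{tstar} holds if $\tau$ has been chosen small depending on $F$ and $\om$, and the second holds for small $\ep$.

If $T>t_*$, we may add the first two inequalities in \eqref{two} at $t=t_*$. This gives $(v+\tilde v)t_*<(1+L)\tau\ep$, which is false. Hence $T\le t_*\le\delta$, and Proposition \ref{P} supplies the spheres in $M_t$. This proves Theorem \ref{t2}, and Theorem \ref{t1} in this case.

\medskip
{\it Case 2.} One of $c,\tilde c$ is infinite.

After reversing the normal we may assume $c=\infty$. Choose $0<\rho\le1/200$ so small that the numbers
$$
v_1=\vp(-\tfrac34),\qquad v_2=\vp(-8\rho),\qquad w_0=\vp(-\tfrac18)
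$$
satisfy
\begin{equation}\label{chord}
v_1+v_2\ge2w_0+2 .
\end{equation}
Fix $\tau$ and $\eta$, then $\ep$ small compared with $\rho/L$, and then any $t_*$ satisfying \eqref{tstar}. For $\mu\ge2/\rho$ put
$$
r=\frac\rho\mu,\qquad J=[\tfrac12-r,\tfrac12+r],\qquad
t_1=\frac{\mu r^2}{4(C_0+|v_1|+|v_2|+|w_0|)} .
$$
Since $\mu r^2=\rho^2/\mu$, we may take $\mu$ so large that $t_1\le t_*$.

We take $\Xi=\Xi_0+\Xi_1$, with the two terms chosen as follows. The smooth function $\Xi_0$ vanishes for $h\le\frac14$, satisfies $0\le\Xi_0''\le1$, and is affine with intercept $-4\rho$ for $h\ge\frac13$. Let $\Xi_*$ be the convex function which vanishes to the left of $J$, and whose second derivative is $2\mu\mathbf 1_J$ plus a unit mass at $\frac12$. Let $\Xi_1$ be a mollification of $\Xi_*$ with an even kernel of small support, so that $\Xi_*\le\Xi_1<\Xi_*+t_1$.

On $[\frac14,\frac13]$ we have $|\a|\le5\rho$ and $0\le S_0''\le1$. For $h\ge\frac13$ we have $-0.6\le\a<0$ and $S_0''\ge0$. So $S_0$ is admissible, and Proposition \ref{P} applies. As $\operatorname{osc}S_0'\le1.2$, $M_0$ is embedded. It remains to show that $T\le t_1$.

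Suppose $T>t_1$. By \eqref{two}, $|\La|\le\ep\le\rho$ on $[0,t_1]$. On $J$ the construction gives
$$
0\le S_0-\max(\ell_1,\ell_2)-\mu(h-\tfrac12)^2<t_1 ,
$$
where $\ell_2$ is affine with $-5\rho\le\ell_2(0)\le-4\rho$, and $\ell_1=\ell_2+h-\frac12$.

We check that the tangent lines to $S_0$ at points of $J$ lie below $S_0$ on $[-1,1]$. On $[3L\ep,1]$ this follows from convexity. On $[0,3L\ep]$ we have $S_0=O(\ep)$, while the lines are at most $-4\rho+O(\ep)$. On $[-1,0]$ the function $S_0$ is affine, and its slope does not exceed that of the lines, because (c) implies $s'(0)\le s'(3L)$.

Lemma \ref{L2}(i) now gives $u\ge S_0-C_0t$ on $J$. Apply Lemma \ref{L2}(ii) to $\ell_1$ with $\sigma=-\frac34$, and to $\ell_2$ with $\sigma=-8\rho$. We obtain $u\ge\ell_j+v_jt$ on $J\times[0,t_1]$ for $j=1,2$. Put
$$
\ell=\tfrac12(\ell_1+\ell_2),\qquad k(t)=\min_J\,(u(\cdot,t)-\ell).
$$
By \eqref{chord},
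\begin{equation}\label{klow}
k(t_1)\ge(w_0+1)t_1 .
\end{equation}

On the other hand $k(0)<t_1$, and $u-\ell\ge\frac34\mu r^2$ on $\partial J\times[0,t_1]$. As long as $k<\frac34\mu r^2$, the minimum is therefore interior. At a minimum point
$$
\a=\ell(0)+k-\La\le-\tfrac18 ,
$$
so $u_t\le w_0$ there by \eqref{phi}. Since $(1+|w_0|)t_1\le\frac14\mu r^2$, it follows that $k(t)\le k(0)+w_0t$ on all of $[0,t_1]$. Thus $k(t_1)<(w_0+1)t_1$, which contradicts \eqref{klow}. Theorem \ref{t1} is proved. \qed

\begin{remark}\label{r1}
For the speed \eqref{An} we have $c=\tilde c=\pi/2$, so Theorem \ref{t2} applies. With $\lambda=0$, it is the classical solution itself which ceases to exist, and not merely the positivity of its curvature.

Indeed, let $G=\b-\a$, which vanishes at the poles. While the principal curvatures are bounded, $|G|$ can be close to $\pi/2$ only where $\kappa_1\kappa_2$ is close to $-1$. There $S_t=2\a+G$, so $S$ is smooth. At a critical point of $G$ one computes from \eqref{ab}
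$$
G_t=\cos^2G\,\big(b^2G''-2(1+h^2)S''\big).
$$
Since $S''$ has the sign of $G$, $\max|G|$ cannot reach $\pi/2$. So every $C^2$ solution starting from $M_0$ stays positively curved, and hence has $T\le\delta$.
\end{remark}

\begin{remark}\label{r2}
If $S$ is admissible, then so is $\vartheta S$ for $0\le\vartheta\le1$. Each of our initial hypersurfaces can therefore be deformed to a great sphere through positively curved hypersurfaces. The obstruction found here concerns the flows \eqref{flow}. It does not disprove the retraction statement in Theorem 3 of \cite{An}, which is deduced there from such a flow and now needs another proof.
\end{remark}

\end{document}
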